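\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{main}{\sc Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\Uo}{\mathcal U^{\circ}}
\newcommand{\hU}{\widehat{\mathcal U^{\circ}}}
\newcommand{\hz}{\widehat{\zeta}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\End}{End}
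\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Finite duals, completions and the Tannakian equivalence]{Finite duals of co-commutative Hopf algebroids, their completions and the Tannakian equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a co-commutative bialgebroid with an admissible filtration is always a Hopf algebroid with filtered translation map. The morphism of El Kaoutit and Saracco, from the completed finite dual to the convolution algebra, therefore exists without further hypotheses. For a Lie--Rinehart algebra over a reduced base, this morphism is never injective when the anchor is non-zero. When the base is regular and the leaves have codimension at most two, we determine exactly when it is a homeomorphism, and we prove the equivalence between representations and comodules with no topological assumption. The bound two is optimal: the equivalence fails for an explicit Lie algebroid, algebraic or smooth, with leaves of codimension three.
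\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}
A co-commutative Hopf algebroid $(A,\cU)$ has two natural duals. One is the convolution algebra $\cU^*$. The other is the finite dual $\Uo$, the commutative Hopf algebroid reconstructed in \cite{EG} from the category $\cA_\cU$ of right $\cU$-modules that are finitely generated and projective over $A$. The construction provides an algebra map and a functor
\[
\zeta:\Uo\longrightarrow\cU^*,\qquad \chi:\cA_\cU\longrightarrow\cA^{\Uo},
\]
where $\cA^{\Uo}$ consists of the right $\Uo$-comodules that are finitely generated and projective over $A$. If $\cU=\cV_A(L)$ is the enveloping algebroid of a Lie--Rinehart algebra, then $\Uo$ represents an affine groupoid, and one asks whether this groupoid integrates $L$. Does it have the right formal neighbourhood of the identity, and does it have the right representations?

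El Kaoutit and Saracco proved two statements in this direction \cite[Theorem A]{ES}.
\begin{enumerate}
\item[(ES1)] If $\cU$ has an admissible filtration and its translation map is a filtered algebra map, then $\zeta$ induces a continuous morphism $\hz:\hU\to\cU^*$ of complete Hopf algebroids.
\item[(ES2)] If $\cU=\cV_A(L)$ with $L$ finitely generated and projective, $\Uo$ is Hausdorff and $\hz$ is a homeomorphism, then $\zeta$ is injective and $\chi$ is an equivalence.
\end{enumerate}
At the end of \cite[\S3]{ES} they ask for an admissibly filtered example whose translation map is not filtered. At the end of \cite[\S4]{ES} they suggest that $\hz$ may be an isomorphism for the Weyl algebra.

To our knowledge, the state of these problems is as follows. Over an algebraically closed field $A=\Bbbk$ of characteristic zero, the case of a perfect Lie algebra is settled by Hochschild \cite{Ho}, and $\hz$ is not injective for the one-dimensional Lie algebra \cite{ES2}. El Kaoutit and G\'omez-Torrecillas \cite{EG} proved that $\zeta$ is injective, and $\chi$ an equivalence, when $A$ is a Dedekind domain. They left open whether $\chi$ is always an equivalence. Injectivity of $\zeta$ is still a hypothesis in the later integration theorem \cite[Theorem B]{AES}, and the case of a differential field is studied in \cite{ES3}.

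\subsection{Description of the main results}
Our first result removes the extra hypothesis from (ES1), and the Hopf condition with it.

\begin{main}\label{thm:A}
Let $(A,\cU)$ be a co-commutative right bialgebroid with an admissible filtration. Then $\cU$ is a Hopf algebroid and its translation map is a filtered algebra map. Hence $\cU^*$ is a complete Hopf algebroid, and $\hz:\hU\to\cU^*$ is a continuous morphism of complete Hopf algebroids.
\end{main}

Now let $(A,L)$ be a Lie--Rinehart algebra in characteristic zero, with $L$ finitely generated and projective, and let $\cU=\cV_A(L)$. A form $\lambda\in L^*$ is \emph{closed} if $\lambda([X,Y])=X(\lambda(Y))-Y(\lambda(X))$. We call $L$ \emph{linear} if the forms $X\mapsto\varphi(mX)$, for $M\in\cA_\cU$, $m\in M$ and $\varphi\in M^*$, generate $L^*$. This says that $L$ has a fibrewise faithful representation. An ideal of $A$ is \emph{stable} if the anchor preserves it. We shall use the condition
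\begin{enumerate}
\item[$(\mathrm C_n)$] $A$ is a Noetherian domain, and $A_\fp$ is regular of dimension at most $n$ for every stable prime $\fp$.
\end{enumerate}
It holds for every $L$ over a regular domain of dimension at most $n$. It also holds over a smooth affine variety of any dimension when the leaves have codimension at most $n$ (Example \ref{ex:leaves}).

Let $\cK$ be the kernel of the counit of $\Uo$, and let $\zeta_1:\cK/\cK^2\to L^*$ be the map induced by $\zeta$.

\begin{main}\label{thm:B}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] The map $\hz$ is a homeomorphism if and only if $\zeta_1$ is bijective, and then it is a filtered isomorphism. It is surjective if and only if $L$ is linear.
\item[(ii)] If $A$ is reduced and $L$ has a non-zero closed form, then $\hz$ is not injective. This applies whenever the anchor is non-zero, in particular to the Weyl algebra and to every smooth Lie algebroid with non-zero anchor.
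\item[(iii)] Under $(\mathrm C_2)$, the map $\hz$ is injective if and only if $L$ has no non-zero closed form. Thus it is a homeomorphism if and only if $L$ is linear and has no non-zero closed form. This is the case when the anchor is zero and $L=[L,L]$.
\item[(iv)] The injectivity criterion in \textup{(iii)} fails under $(\mathrm C_3)$.
\end{enumerate}
\end{main}

Over a reduced base, therefore, (ES2) can only apply to families of Lie algebras. The next theorem replaces its topological hypotheses by a bound on the codimension, and gives the optimal bound.

\begin{main}\label{thm:C}
\textup{(i)} Under $(\mathrm C_2)$, the map $\zeta$ is injective, $\Uo$ is Hausdorff, and $\chi$ is an equivalence of symmetric rigid monoidal categories.

\textup{(ii)} There is a finitely generated and projective Lie--Rinehart algebra over a smooth affine $\R$-algebra which satisfies $(\mathrm C_3)$, and for which $\zeta$ is not injective and $\chi$ is not essentially surjective. The same two failures occur for a smooth Lie algebroid over $(S^2)^6\times\R^3$.
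\end{main}

Theorem \ref{thm:A} is proved in \S\ref{sec:A}, Theorem \ref{thm:C}(i) in \S\ref{sec:two}, and Theorem \ref{thm:B}(i)--(iii) in \S\ref{sec:hat}. The counterexamples occupy \S\ref{sec:three}. Remark \ref{rem:open} states what remains open.

\subsection{Notation and basic notions}
Throughout, $A$ is a commutative algebra over a field $\Bbbk$. We write $M^*$ for the dual of a right $A$-module, $S(M)$ for its symmetric algebra, and $\kappa(\fp)$ for the residue field at a prime $\fp$.

From \S\ref{sec:two} on, $\Bbbk$ has characteristic zero, $L$ is a finitely generated and projective Lie--Rinehart algebra over $A$, and $\cU=\cV_A(L)$. With the conventions of \cite{ES}, a right $\cU$-module is the same as an $A$-module with a flat $L$-connection, by the rule $mX=-\nabla_Xm$. Objects of $\cA_\cU$ are called \emph{representations}. We use Rinehart's Poincar\'e--Birkhoff--Witt (PBW) theorem $\gr\cU\cong S(L)$ \cite[Theorem 3.1]{Ri}.

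\section{The translation map of an admissibly filtered bialgebroid}\label{sec:A}
This section recalls the two duals and proves Theorem \ref{thm:A}. The characteristic is arbitrary.

\subsection{Co-commutative bialgebroids and admissible filtrations}
A \emph{co-commutative right bialgebroid} is an $A$-ring $\cU$ whose right module $\cU_A$ is a co-commutative $A$-coalgebra, subject to the following conditions. The comultiplication $\Delta(u)=u_1\otimes u_2$ satisfies
\begin{equation}\label{eq:tak}
au_1\otimes u_2=u_1\otimes au_2\qquad(a\in A),
\end{equation}
it is unital and multiplicative, and $\varepsilon(uv)=\varepsilon(\varepsilon(u)v)$. It is a \emph{Hopf algebroid} if
\[
\beta:\cU_A\otimes_A{}_A\cU\longrightarrow\cU_A\otimes_A\cU_A,\qquad u\otimes v\longmapsto uv_1\otimes v_2,
\]
is bijective. In that case the \emph{translation map} $\delta(u)=\beta^{-1}(1\otimes u)$ is an algebra map into $\cU^{\mathrm{op}}\times_A\cU$ \cite[Proposition 3.7]{Sc}.

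An \emph{admissible filtration} is an exhaustive increasing filtration by sub-bimodules $F^n$ such that $F^0=A$, $F^pF^q\subseteq F^{p+q}$, $\Delta(F^n)\subseteq\sum_{p+q=n}F^p\otimes F^q$, and each $F^n/F^{n-1}$ is a finitely generated and projective right $A$-module. In particular, $F^n$ is a direct summand of $\cU_A$.

The next proof adapts Takeuchi's construction of the antipode of a connected bialgebra \cite{Ta}. For the primitive filtration in characteristic zero, compare \cite{MM}.

\begin{proposition}\label{prop:beta}
If $\cU$ has an admissible filtration, then $\beta$ is bijective and $\beta^{-1}$ is filtered.
\end{proposition}

\begin{proof}
Let $v\in F^n$. Since $F^0=A$, we can write $\Delta(v)=1\otimes v'+w$ with $v'\in F^n$ and $w\in\sum_{j<n}F^{n-j}\otimes F^j$. Applying $\varepsilon\otimes\mathrm{id}$ gives $v-v'\in F^{n-1}$. Hence
\begin{equation}\label{eq:tri}
\Delta(v)-1\otimes v\in\sum_{j<n}F^{n-j}\otimes F^j .
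\end{equation}
By \eqref{eq:tak} and \eqref{eq:tri}, $a\otimes v\equiv1\otimes av$ modulo $\cU\otimes F^{n-1}$. Applying $\varepsilon\otimes\mathrm{id}$ again gives $va-av\in F^{n-1}$. So the left and right actions of $A$ on $G^n=F^n/F^{n-1}$ coincide.

It follows that $\beta$ maps the first of the exact sequences
\begin{gather*}
\cU\otimes_A{}_AF^{n-1}\to\cU\otimes_A{}_AF^n\to\cU\otimes_AG^n\to0,\\
0\to\cU\otimes_AF^{n-1}_A\to\cU\otimes_AF^n_A\to\cU\otimes_AG^n\to0
\end{gather*}
to the second. By \eqref{eq:tri} it induces the identity on $\cU\otimes_AG^n$. By induction the middle map is bijective for every $n$. Passing to the direct limit, $\beta$ is bijective.

Let $T^n$ be the image of $\bigoplus_{p+q=n}F^p\otimes_A{}_AF^q$ in the domain of $\beta$. We show by induction on $q$ that $F^{n-q}\otimes F^q\subseteq\beta(T^n)$. For $u\in F^{n-q}$ and $v\in F^q$, formula \eqref{eq:tri} gives
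\[
\beta(u\otimes v)-u\otimes v\in\sum_{j<q}F^{n-j}\otimes F^j .
\]
The right-hand side is zero for $q=0$, and lies in $\beta(T^n)$ by induction in general.
\end{proof}

\subsection{The finite dual and the convolution algebra}\label{ssec:dual}
Let $\cU$ be a co-commutative Hopf algebroid. The space $\Uo$ is spanned by $\Bbbk$-bilinear symbols $[\varphi\otimes m]$, for $M\in\cA_\cU$, $\varphi\in M^*$ and $m\in M$, subject to
\begin{equation}\label{eq:coend}
[\varphi f\otimes m]=[\varphi\otimes f(m)]\qquad\text{for every morphism $f$ of $\cA_\cU$}.
\end{equation}
By taking direct sums, any finitely many elements of $\Uo$ can be written as $[\varphi_i\otimes m]$ with a common pair $(M,m)$.

The product of $\Uo$ comes from the tensor product of modules. The source and target act by $s(a)t(b)[\varphi\otimes m]=[a\varphi\otimes mb]$. If $\{e_i,e_i^*\}$ is a dual basis of $M$, then
\[
\Delta[\varphi\otimes m]=\sum_i[\varphi\otimes e_i]\otimes_A[e_i^*\otimes m],\qquad
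\varepsilon[\varphi\otimes m]=\varphi(m),\qquad \zeta[\varphi\otimes m](u)=\varphi(mu).
\]
The antipode $\mathcal S$ satisfies $\mathcal St=s$ and $\mathcal S(h_1)h_2=t\varepsilon(h)$. The functor $\chi$ gives $M$ the coaction $m\mapsto\sum_ie_i\otimes_A[e_i^*\otimes m]$. We shall use \cite[Theorem 4.2.2]{EG} in the following form.
\begin{enumerate}
\item[(EG)] If $\zeta$ is injective, then $\chi$ is an equivalence of symmetric monoidal categories.
\end{enumerate}

When $\cU$ is admissibly filtered, $\cU^*$ is complete and Hausdorff for the ideals $I_n=\mathrm{Ann}(F^{n-1})$, and $\zeta(\cK^n)\subseteq I_n$ \cite[\S\S3.4, 4.2]{ES}. The map $\hz$ is the extension of $\zeta$ to $\hU=\varprojlim\Uo/\cK^n$. We write $\widehat\cK_n$ for the kernel of $\hU\to\Uo/\cK^n$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:beta}, $\cU$ is a Hopf algebroid and the algebra map $\delta$ is filtered. Hence (ES1) applies.
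\end{proof}

\section{The Tannakian equivalence in codimension two}\label{sec:two}
Here we prove Theorem \ref{thm:C}(i). The idea is to replace a submodule by its double dual, as Thomason does for group schemes over a regular base of dimension two \cite{Th}. The anchor lets us impose the dimension bound only at stable primes.

\begin{example}\label{ex:leaves}
Let $A$ be a smooth affine domain, and suppose that the anchor has rank at least $\dim A-n$ at every point. If $\fp$ is stable, the anchor induces at least $\dim A-n$ linearly independent derivations of $\kappa(\fp)$. So $\kappa(\fp)$ has transcendence degree at least $\dim A-n$, and $\fp$ has height at most $n$. Thus $(\mathrm C_n)$ holds.
\end{example}

\begin{lemma}\label{lem:hull}
Assume $(\mathrm C_2)$. If a $\cU$-module $W$ is finitely generated over $A$, then $W^{**}$ is a representation.
\end{lemma}

\begin{proof}
The formula $(\nabla_X\varphi)(w)=X(\varphi(w))-\varphi(\nabla_Xw)$ defines a flat connection on $W^*$, and so on $N=W^{**}$. Choose a presentation $A^a\xrightarrow{\Phi}A^b\to N\to0$. For $X\in L$, lift $\nabla_X$ to an operator $X+B$ on $A^b$, with $B$ a matrix. This operator preserves the image of $\Phi$, so $X(\Phi)=\Phi B'-B\Phi$ for some matrix $B'$. Hence the ideals of minors of $\Phi$, that is, the Fitting ideals of $N$, are stable.

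Since $A$ is a domain, one of these ideals defines the locus where $N$ is not locally free. Suppose this locus is non-empty, and let $\fp$ be a minimal prime in it. In a Noetherian $\Q$-algebra, a prime minimal over a stable ideal is stable \cite{Se}. So $A_\fp$ is regular of dimension at most two. The module $N_\fp$ is a dual, hence a second syzygy, hence free. This is a contradiction.
\end{proof}

For a representation $M$ and $m\in M$, put $M_m=(m\cU)^{**}$. The map $M_m\to M^{**}=M$ is $\cU$-linear. It is injective, because $M_m$ is torsion-free and $M_m/m\cU$ is torsion. For the same reason, every $\varphi\in M^*$ that vanishes on $m\cU$ vanishes on $M_m$.

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(i)}]
If $\zeta[\varphi\otimes m]=0$, then $\varphi$ vanishes on $m\cU$ and so on $M_m$. By Lemma \ref{lem:hull} we may apply \eqref{eq:coend} to $M_m\to M$, which gives $[\varphi\otimes m]=0$. Thus $\zeta$ is injective. It maps $\bigcap_n\cK^n$ into $\bigcap_nI_n=0$, so $\Uo$ is Hausdorff. The last assertion follows from (EG).
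\end{proof}

\section{The completion of the finite dual of an enveloping algebroid}\label{sec:hat}
We first reduce the study of $\hz$ to degree one. We then show that closed forms obstruct injectivity, and that under $(\mathrm C_2)$ nothing else does.

\subsection{Reduction to degree one}
Put $Q=\cK/\cK^2$. By the PBW theorem and because the characteristic is zero, $\gr\cU^*=\bigoplus_n I_n/I_{n+1}$ is the algebra $S(L^*)$. We obtain graded algebra maps
\begin{equation}\label{eq:gr}
S(Q)\twoheadrightarrow\gr\Uo\xrightarrow{\ \gr\zeta\ }S(L^*),
\end{equation}
whose composite is $S(\zeta_1)$.

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(i)}]
For $h=[\varphi\otimes m]$, the map $\zeta_1$ sends $h-s\varepsilon(h)$ to the form $X\mapsto\varphi(mX)$. So $L$ is linear exactly when $\zeta_1$ is surjective. In that case $\gr\zeta$ is surjective by \eqref{eq:gr}, and so is $\hz$ by completeness. Conversely, if $\hz$ is surjective, then so is $\Uo/\cK^2\to\cU^*/I_2$, and hence so is $\zeta_1$.

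If $\zeta_1$ is bijective, both maps in \eqref{eq:gr} are bijective. Then $\Uo/\cK^n\cong\cU^*/I_n$ for all $n$, and $\hz$ is a filtered isomorphism.

Conversely, assume only that $\hz$ is bijective. Lift generators of $L^*$ to $f_1,\dots,f_r\in I_1$. We have $I_n=\sum_if_iI_{n-1}+I_{n+1}$ for $n\ge1$. Completeness then gives $I_2=\sum_if_iI_1=I_1^2$. Since $\hz^{-1}(I_1)=\widehat\cK_1$, it follows that $\hz^{-1}(I_2)=(\widehat\cK_1)^2\subseteq\widehat\cK_2$. Thus $\zeta_1$ is injective as well as surjective.
\end{proof}

\subsection{Closed forms and the kernel}
For $X\in L$, define
\[
\Gamma_X:\cU^*\longrightarrow A[[z]],\qquad f\longmapsto\sum_{n\ge0}f(X^n)\frac{z^n}{n!}.
\]
This is a continuous algebra map because $X$ is primitive. By the PBW theorem and polarization, the powers $X^n$, for $X\in L$, generate $\cU_A$. So the maps $\Gamma_X$ are jointly injective. Moreover,
\begin{equation}\label{eq:der}
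\Gamma_X\zeta(s(a))=a,\qquad \frac{d}{dz}\Gamma_X\zeta[\varphi\otimes m]=\Gamma_X\zeta[\varphi\otimes mX].
\end{equation}

The element constructed below generalizes the one found in \cite{ES2} for $A=L=\C$. We detect it by the argument which shows that $d(e^x)\ne e^xdx$ for K\"ahler differentials of smooth functions \cite{Sp}.

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(ii)}]
Let $\lambda\neq0$ be closed. There are representations with bases $\{e\}$ and $\{e_1,e_2\}$ such that
\[
eX=e\lambda(X),\qquad e_1X=e_2\lambda(X),\qquad e_2X=0 .
\]
The element $g=[e^*\otimes e]$ is group-like and $p=[e_2^*\otimes e_1]$ is primitive. Since $g-1\in\cK$, the element $\log g-p\in\hU$ is defined.

Fix $X$ and put $y=\Gamma_X\zeta(p)$ and $G=\Gamma_X\zeta(g)$. By \eqref{eq:der}, $y'=\Gamma_X\zeta(t(\lambda(X)))$ and $G'=y'G$. Also $y(0)=0$ and $G(0)=1$, so $G=e^y$. This holds for every $X$, and therefore $\hz(\log g-p)=0$.

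It remains to show that $g-1-p\notin\cK^2$. Since $A$ is reduced, we can choose $X$ and a homomorphism from $A$ to a field $F$ which does not kill $\lambda(X)$. Let $\pi:\Uo\to F((z))$ be induced by $\Gamma_X\zeta$. The series $y=\pi(p)$ has order one, so $y$ and $e^y=\pi(g)$ are algebraically independent over $F$. Hence there is an $F$-derivation $D$ of $F((z))$ with $D(y)=1$ and $D(e^y)=0$. Define
\[
\theta(h)=\pi(\mathcal S(h_1))\,D(\pi(h_2))\qquad(h\in\Uo).
\]
This is well defined because $\mathcal St=s$ and $D\pi s=0$. The antipode identity gives
\[
\theta(hh')=\theta(h)\,\pi t\varepsilon(h')+\pi t\varepsilon(h)\,\theta(h'),
\]
so $\theta(\cK^2)=0$. On the other hand, $\theta(g-1-p)=e^{-y}D(e^y)-D(y)=-1$.

Finally, the forms $X\mapsto X(a)$, for $a\in A$, are closed. They are not all zero if the anchor is non-zero.
\end{proof}

\begin{remark}
For the tangent algebroid of $\R$, every representation is trivial and $\Uo=A\otimes_\R A$ with $A=C^\infty(\R)$. So the adic completion of this algebraic tensor product is strictly larger than the algebra $\cU^*$ of smooth jets, with which it is identified in \cite[\S1.1]{ES}. Statement (ES1) does not depend on that identification.
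\end{remark}

\subsection{The converse in codimension two}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(iii)}]
By part (ii), an injective $\hz$ excludes non-zero closed forms. Conversely, assume $(\mathrm C_2)$ and that there is no non-zero closed form. Then the anchor is zero. Hence every prime is stable, $A$ is regular of dimension at most two, and $H=\Uo$ is a commutative Hopf $A$-algebra. Also $(L/[L,L])^*=0$, so $L\otimes_AF$ is perfect, where $F$ is the fraction field of $A$.

\emph{Step 1: $H$ and $Q$ are flat.} Suppose $\sum_ia_ih_i=0$ in $H$, and write $h_i=[\varphi_i\otimes m]$. Then $\sum_ia_i\varphi_i$ vanishes on $m\cU$, and so on $M_m$. The relation is therefore the image of a relation in the projective module $M_m^*$ under the $A$-linear map $\varphi\mapsto[\varphi\otimes m]$. By the equational criterion, $H$ is flat. By Lemma \ref{lem:flat}, so is $Q$.

\emph{Step 2: if $\fp$ has height at most one and $\fg=L\otimes\kappa(\fp)$ is perfect, then $\zeta_1\otimes\kappa(\fp)$ is injective.} By Lemma \ref{lem:perfect}, it suffices to show that the Hopf algebra map $H\otimes\kappa(\fp)\to U(\fg)^\circ$ is injective. Up to a non-zero scalar, an element of its kernel is the class of some $[\varphi\otimes m]$ with $\varphi(m\cU)\subseteq\fp$. We may assume that $M=M_m$. Since $A_\fp$ is a field or a discrete valuation ring, $M_\fp=(m\cU)_\fp$. So $\varphi$ is zero in $M^*\otimes\kappa(\fp)$, and the element is zero.

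\emph{Step 3: $\hz$ is injective.} By Step 2 with $\fp=0$, the map $S(\zeta_1)\otimes F$ is injective. The module $S(Q)$ is flat, hence torsion-free, so $S(\zeta_1)$ is injective. By \eqref{eq:gr}, $\gr\zeta$ is injective, and therefore so is $\hz$. Together with part (i), this proves both criteria.

\emph{Step 4: the perfect case.} Suppose the anchor is zero and $L=[L,L]$. There is no non-zero closed form, so Steps 1--3 apply. In particular $Q\subseteq L^*$ is finitely generated and projective.

By Ado's theorem, $L\otimes F$ has a faithful finite-dimensional module $V$. The radical of a perfect Lie algebra acts trivially on its finite-dimensional simple modules, and the weights of a semisimple Lie algebra are rational combinations of roots. So the eigenvalues of $X\in L$ on $V$ are rational combinations of eigenvalues of $\operatorname{ad}X\in\End_A(L)$. They are therefore integral over $A$. As $A$ is normal, the characteristic polynomial of $X$ on $V$ has coefficients in $A$.

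Ordered monomials in finitely many generators of $L$ span $\cU$. Hence the $\cU$-module $W$ generated by a basis of $V$ is finitely generated over $A$. The coefficients of the representation $W^{**}$ span $L^*\otimes F$, so $Q$ and $L^*$ have the same rank. By Step 2, $\det\zeta_1$ vanishes at no prime of height one. Thus $\zeta_1$ is bijective.
\end{proof}

Linearity cannot be dropped from the criterion, even over the affine line.

\begin{example}\label{ex:irr}
Let $\fs=\mathfrak{sl}_2(\C)\oplus\mathfrak{sl}_2(\C)$, with standard Cartan elements $h_1,h_2$. Put $A=\C[x]$, $X=h_1+\sqrt2\,h_2$ and $L=AX+x(\fs\otimes A)$, with zero anchor. Let $M$ be a representation. On $M\otimes\C(x)$, the elements $h_1,h_2$ are simultaneously diagonalizable with integer eigenvalues, and $X$ separates their joint eigenspaces. By interpolation, $h_2$ acts as a complex polynomial in $X$. So the basis element $xh_2$ of $L$ acts as zero on $M/xM$, and $L$ is not linear. Here $\hz$ is injective but not surjective.
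\end{example}

\section{Counterexamples in codimension three}\label{sec:three}
We now prove Theorem \ref{thm:C}(ii) and Theorem \ref{thm:B}(iv). Both examples exploit torsion in the tensor powers of a non-free reflexive module, a phenomenon studied by Auslander \cite{Au}.

\subsection{A module of syzygies}\label{ssec:P}
Let $x_1,x_2,x_3$ be a regular sequence in $A$, generating a proper ideal $\fm$. Put
\[
P=\Big\{(u_1,u_2,u_3)\in A^3 \;\Big|\; \sum_ix_iu_i=0\Big\}.
\]
By exactness of the Koszul complex, $P$ is generated by
\[
f_1=(0,x_3,-x_2),\qquad f_2=(-x_3,0,x_1),\qquad f_3=(x_2,-x_1,0),
\]
and the relation $\sum_jx_jf_j=0$ gives a resolution $0\to A\to A^3\to P\to0$. We record three consequences.
\begin{enumerate}
\item[(P1)] If $V$ is finitely generated and projective, then $\End_A(V)\otimes_AP$ is the module of triples $(a_1,a_2,a_3)$ of endomorphisms with $\sum_ix_ia_i=0$.
\item[(P2)] The map $P\otimes_AP\to A^3\otimes_AA^3$ is injective. Indeed, its kernel is $\Tor_1(P,\fm)=\Tor_2(P,A/\fm)=0$.
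\item[(P3)] The element $\tau=\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\,f_{\sigma1}\otimes f_{\sigma2}\otimes f_{\sigma3}$ of $P^{\otimes3}$ is non-zero. Indeed, $P/\fm P$ is free over $A/\fm$ on the $f_j$.
\end{enumerate}

\subsection{The Lie algebroid}
Let $Y=(S^2)^6$, and let $x_1,x_2,x_3$ be the coordinates of $\R^3$. Until the end of \S\ref{ssec:prim}, $A$ is either the algebra of polynomial functions or the algebra of smooth functions on $Y\times\R^3$. Let $(x_{ij})$ be the antisymmetric matrix with $x_{12}=x_3$, $x_{23}=x_1$ and $x_{31}=x_2$.

Let $\fk$ be the Lie algebra over $A$ with basis $a^k_i$ ($1\le k\le6$, $1\le i\le3$) and $c_1,c_2,c_3$, whose only non-zero basic brackets, up to antisymmetry, are
\begin{equation}\label{eq:br}
[a^2_i,a^1_j]=x_{ij}c_1,\qquad[a^3_i,a^2_j]=[a^5_i,a^4_j]=x_{ij}c_2,\qquad[a^6_i,a^5_j]=x_{ij}c_3 .
\end{equation}
The Jacobi identity holds because the $c_l$ are central. The elements $Z_k=\sum_ix_ia^k_i$ are also central, because $\sum_ix_ix_{ij}=0$.

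Let $T$ be the module of vector fields tangent to $Y$, and let $\omega_k$ be the area form of the $k$-th sphere. Put $L=T\oplus\fk$, with the projection onto $T$ as anchor. Let $T$ act on $\fk$ by differentiating coefficients, and set
\[
[\xi,\eta]_L=[\xi,\eta]_T+\sum_{k=1}^6\omega_k(\xi,\eta)Z_k\qquad(\xi,\eta\in T).
\]
This defines a Lie--Rinehart algebra, since the $\omega_k$ are closed, the $Z_k$ are central, and $T$ kills the $x_i$. In the polynomial case it satisfies $(\mathrm C_3)$, by Example \ref{ex:leaves}.

The spheres serve to impose relations on all representations. The mechanism is the monodromy obstruction to integrability of \cite{AM,CF}.

\begin{lemma}\label{lem:hol}
Each $Z_k$ acts as zero on every representation of $L$.
\end{lemma}

\begin{proof}
A polynomial representation embeds in its smooth extension of scalars, so it suffices to treat the smooth case. A representation is then a vector bundle, on which $Z_k$ acts by an endomorphism $Z$.

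Restrict the bundle to the $k$-th sphere, with all other coordinates fixed. There it has a connection $\nabla$ with curvature $\omega_kZ$, and $Z$ is parallel. Write $\omega_k=d\lambda_\pm$ near the two closed hemispheres. The connections $\nabla-\lambda_\pm Z$ are flat, so they have trivial holonomy along the equator. The holonomy of $\nabla$ along the equator therefore equals both $\exp(-Z\oint\lambda_+)$ and $\exp(-Z\oint\lambda_-)$. By Stokes' theorem, $\exp(4\pi Z)=1$.

Thus $Z$ is everywhere diagonalizable over $\C$, with eigenvalues in a fixed discrete set. Its characteristic polynomial is therefore constant on the connected manifold $Y\times\R^3$. Since $Z=0$ where $x=0$, all eigenvalues vanish, and $Z=0$ everywhere.
\end{proof}

Conversely, consider a free $\fk$-module on which the basis of $\fk$ acts by matrices over $\R[x_1,x_2,x_3]$, and on which every $Z_k$ acts as zero. It becomes a representation of $L$ when $T$ acts by differentiating coefficients.

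\subsection{A secondary invariant of representations}
We construct a natural operator, of Massey product type, which detects elements of the kernel of $\zeta$.

Let $V$ be a representation. By Lemma \ref{lem:hol} and (P1), the operators $\nabla_{a^k_i}$ define elements $a^k\in\End_A(V)\otimes_AP$. We compute in the algebra $\End_A(V)\otimes_AS(P_1\oplus P_2\oplus P_3)$, where each $P_l$ is a copy of $P$. We use $P_1$ for $a^1$, $P_2$ for $a^2$ and $a^4$, and $P_3$ for $a^3$ and $a^5$. By \eqref{eq:br} and (P2),
\[
[a^3,a^2]=[a^5,a^4],\qquad[a^3,a^1]=[a^4,a^1]=[a^5,a^1]=0 .
\]
The Jacobi identity now gives, in $\End_A(V)\otimes_AP^{\otimes3}$,
\begin{equation}\label{eq:cubic}
[a^3,[a^2,a^1]]=[[a^3,a^2],a^1]=[[a^5,a^4],a^1]=0 .
\end{equation}

Write $a^6=\sum_j\alpha_j\otimes f_j$ with $\alpha_j\in\End_A(V)$. If $u\in\End_A(V)$ commutes with the three components of $a^6$, then $\sum_j[\alpha_j,u]\otimes f_j=0$. By the resolution of $P$, there is a unique $D(u)\in\End_A(V)$ with
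\[
[\alpha_j,u]=x_jD(u)\qquad(j=1,2,3).
\]
The map $D$ is $A$-linear. Applying it to components, we obtain $Da^k\in\End_A(V)\otimes_AP_k$ for $k=1,2,3$. Define
\[
\theta_V=[Da^3,[a^2,a^1]]+[a^3,[Da^2,a^1]]+[a^3,[a^2,Da^1]]\ \in\ \End_A(V)\otimes_AP^{\otimes3}.
\]

\begin{lemma}\label{lem:Theta}
The rule $\Theta[\varphi\otimes m]=(\varphi\otimes\mathrm{id})(\theta_Vm)$ defines a linear map $\Theta:\Uo\to P^{\otimes3}$.
\end{lemma}

\begin{proof}
Any other choice of the $\alpha_j$ has the form $\alpha_j+x_j\gamma$ with $\gamma\in\End_A(V)$. This replaces $D$ by $D+[\gamma,-]$. So it changes $\theta_V$ by $[\gamma,[a^3,[a^2,a^1]]]$, which is zero by \eqref{eq:cubic}.

Thus $\theta_V$ is independent of choices. Consequently it is preserved by isomorphisms, and $\theta_{V\oplus V'}=\theta_V\oplus\theta_{V'}$. Given a morphism $f:V\to V'$, apply this to the automorphism $(v,v')\mapsto(v,v'+f(v))$ of $V\oplus V'$. We obtain $f\theta_V=\theta_{V'}f$, so $\Theta$ respects \eqref{eq:coend}.
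\end{proof}

\subsection{A comodule which is not a representation}\label{ssec:prim}
Let $\Lambda$ be the exterior algebra over $A$ on $e_1,e_2,e_3$, with Koszul differential $\partial e_i=x_i$. Let $\psi_1,\psi_2,\psi_3$ and $\nu$ denote left multiplication by $\partial(e_2e_3)$, $\partial(e_3e_1)$, $\partial(e_1e_2)$ and $\partial(e_1e_2e_3)$, respectively. Under (P1), the triple $(\psi_1,\psi_2,\psi_3)$ is $\sum_je_j\otimes f_j$. Expanding the products gives
\begin{equation}\label{eq:psi}
\partial\psi_i=-\psi_i\partial,\qquad\partial\nu=\nu\partial,\qquad\psi_i\psi_j=x_{ij}\nu,\qquad\psi_i\nu=\nu\psi_i=0,\qquad\sum_ix_i\psi_i=0 .
\end{equation}

Consider the free module of rank $14$
\[
M=M_0\oplus M_1\oplus M_2\oplus M_{2'}\oplus M_3\oplus M_4=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2\oplus\Lambda^1\oplus\Lambda^2\oplus\Lambda^3 .
\]
Let each basis element of $\fk$ act as follows, and by zero on the other summands:
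\[
\begin{array}{lll}
a^1_i=\psi_i:M_0\to M_1,\quad&a^2_i=\psi_i:M_1\to M_2,\quad&a^3_i=\partial\psi_i:M_2\to M_3,\\[2pt]
a^4_i=\psi_i\partial:M_1\to M_{2'},\quad&a^5_i=\psi_i:M_{2'}\to M_3,\quad&a^6_i=\psi_i:M_3\to M_4,\\[2pt]
c_1=\nu:M_0\to M_2,&c_2=\nu\partial:M_1\to M_3,&c_3=\nu:M_{2'}\to M_4 .
\end{array}
\]
There are ten composable pairs. By \eqref{eq:psi}, the four products $a^2a^1$, $a^3a^2$, $a^5a^4$ and $a^6a^5$ give the relations \eqref{eq:br}. The other six vanish:
\begin{itemize}
\item $a^4a^1$ and $c_2a^1$, because $\partial\psi_j=0$ on $\Lambda^0$;
\item $a^6a^3$, because $\psi_i\partial=0$ on $\Lambda^3$;
\item $a^3c_1$, $a^6c_2$ and $c_3a^4$, because $\psi_i\nu=\nu\psi_i=0$.
\end{itemize}
The $Z_k$ act as zero, so $M$ is a representation of $L$. Let $m_0=1\in M_0$, and let $\varphi_0\in M^*$ be the coefficient of $e_1e_2e_3\in M_4$.

\begin{proposition}\label{prop:h}
The element $h=[\varphi_0\otimes m_0]\in\Uo$ is non-zero and primitive, and $\zeta(h)=0$.
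\end{proposition}

\begin{proof}
To compute $\theta_M$, take for $\alpha_j:M_3\to M_4$ left multiplication by $e_j$. Then $Da^1=Da^2=0$. On $\Lambda^3$ we have $e_j\partial=x_j$, so $Da^3_i=\psi_i:M_2\to M_4$. Hence
\[
\Theta(h)=\sum_{i,j,k}\varphi_0(e_ke_je_i)\,f_i\otimes f_j\otimes f_k=-\tau .
\]
By (P3), $h\ne0$.

For $r=0,1$, put
\[
N^r=N_1\oplus N_2\oplus N_{2'}\oplus N_3=\Lambda^r\oplus\Lambda^{r+1}\oplus\Lambda^{r+1}\oplus\Lambda^{r+2}.
\]
Let $a^2_i,a^3_i,a^4_i,a^5_i$ all act by $\psi_i$, and $c_2$ by $\nu$, between the summands with the same labels as in $M$. Let the other basis elements act by zero. By \eqref{eq:psi}, $N^r$ is a representation. Define
\[
\iota=(1,1,-\partial,\partial):N^1\to M,\qquad q=(\partial,-\partial,1,1):M\to N^0,
\]
where the components refer to the labels $1,2,2',3$, and $q$ vanishes on $M_0\oplus M_4$. The identity $\partial\psi_i=-\psi_i\partial$ shows that $\iota$ and $q$ commute with all the $a^k_i$. They then commute with the $c_l$, because $x_3c_l$ is a bracket of these and $x_3$ is not a zero divisor. They also commute with $T$. So they are morphisms of representations, and
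\[
\varphi_0\iota=0,\qquad q(m_0)=0 .
\]

Now $\Delta(h)=\sum_b[\varphi_0\otimes b]\otimes_A[b^*\otimes m_0]$, where $b$ runs over the standard basis of $M$. If $b\in M_1\oplus M_2$, then $b$ lies in the image of $\iota$, so $[\varphi_0\otimes b]=0$ by \eqref{eq:coend}. If $b\in M_{2'}\oplus M_3$, then $b^*$ factors through $q$, so $[b^*\otimes m_0]=0$. The quotient $M_0$ and the submodule $M_4$ of $M$ are trivial representations, so the two remaining terms are $h\otimes_A1$ and $1\otimes_Ah$.

Finally, $M_0+\iota(N^1)$ is a $\cU$-submodule which contains $m_0$ and is killed by $\varphi_0$. Thus $\zeta(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(ii)}]
By Proposition \ref{prop:h}, $\zeta$ is not injective, and the formulas
\[
w_1\longmapsto w_1\otimes_A1+w_2\otimes_Ah,\qquad w_2\longmapsto w_2\otimes_A1
\]
define a comodule which is free of rank two. Suppose it is isomorphic to $\chi(V)$. Then $V$ has a basis $w_1,w_2$ whose coefficients $[w_i^*\otimes w_j]$ are $1$, $0$, $h$ and $1$, with $h=[w_2^*\otimes w_1]$. Applying $\zeta$ shows that $w_jX=0$ for all $X\in L$. So $a\mapsto w_1a$ is a morphism from the trivial representation to $V$. By \eqref{eq:coend}, $h=[w_2^*\otimes w_1]=0$, a contradiction.
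\end{proof}

\subsection{A kernel which does not come from closed forms}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(iv)}]
Let $A=\C[x_1,x_2,x_3]$, $\ell=x_1+x_2+x_3$ and $d=x_1x_2x_3\ell$. Let $\fs,h_1,h_2$ be as in Example \ref{ex:irr}, and let $\mathfrak n$ be the sum of the root spaces of $\fs$. Embed $P$ in $\fs\otimes A$ by $u\mapsto x_1u_1h_1+x_2u_2h_2$. The weights $\mu_1=(1,0)$, $\mu_2=(0,1)$ and $\mu_3=(-1,-1)$ then satisfy $\mu_i(u)=x_iu_i$.

The submodule $P_0\subseteq P$ generated by $f_1-f_2$ and $f_2-f_3$ is free, and $\ell P\subseteq P_0$. Hence $dh_1,dh_2\in P_0$, and $L_0=P_0\oplus d(\mathfrak n\otimes A)$ is a Lie subalgebra of $\fs\otimes A$ which is free over $A$. We take $L=L_0^3$, with zero anchor. It satisfies $(\mathrm C_3)$. Its generic fibre is semisimple, so it has no non-zero closed form. Extend the coordinates $u_i$ from $P_0$ to $L_0$ by zero on the root spaces.

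\emph{An element of the kernel.} For each $i$, choose a finite-dimensional $\fs$-module $W$ with a basis of weight vectors, one of which, $w$, has weight $\mu_i$. For $X\in L_0$ the vector $Xw$ is divisible by $x_i$. So $\nabla_Xe=-Xw/x_i$ defines a representation $(W\otimes A)\oplus Ae$ of $L_0$, and $w^*(eX)=u_i(X)$.

Regard it as a representation of $L$ through the $j$-th factor. Let $R=([b^*\otimes b'])$ be its matrix of coefficients, so that $R\equiv1$ modulo $\cK$. Let $l_{ij}\in\hU$ be the $(w,e)$-entry of $\log R$. For $X=(X_1,X_2,X_3)\in L$, the matrix $\Gamma_X\zeta(R)$ is the exponential of $z$ times the matrix of $m\mapsto mX$. Hence $\Gamma_X\hz(l_{ij})=z\,u_i(X_j)$. Since $\sum_ix_iu_i=0$, we have $\det(u_i(X_j))=0$ for every $X$. Therefore $\hz(\det(l_{ij}))=0$.

\emph{This element is non-zero.} Let $V$ be a representation of $L_0$. The element $f_1-f_2=x_3(x_1h_1+x_2h_2)$ takes the value $x_3(n_1x_1+n_2x_2)$ on an integral weight $(n_1,n_2)$. This value is a unit of $A_{(\ell)}$ unless the weight is zero. By interpolation, $h_1$ and $h_2$ preserve $V_{(\ell)}$. So $P$ preserves both $V_{(\ell)}$ and $V[1/\ell]$, and hence their intersection $V$.

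Thus the right action on any representation $V$ of $L$ extends to $P^3$. It defines an element $a_V\in\End_A(V)\otimes_AN$, where $N=(P^*)^3$. These elements are natural in $V$, and $a_{V\otimes V'}=a_V\otimes1+1\otimes a_{V'}$. So $[\varphi\otimes m]\mapsto\varphi(\exp(a_V)m)$ induces a continuous algebra map
\[
E:\hU\longrightarrow\prod_{n\ge0}S^n(N).
\]
It sends $\log R$ to the matrix of $a_V$. Hence $E(l_{ij})=u_{ij}$, the $i$-th coordinate on the $j$-th copy of $P$.

Dualize $0\to P\to A^3\to\fm\to0$. Since $\fm^*=A$ and $\operatorname{Ext}^1(\fm,A)=0$, the module $P^*$ is generated by the $u_i$ with the single relation $\sum_ix_iu_i=0$. So $S(N)/\fm S(N)$ is the polynomial ring in the nine variables $u_{ij}$. Therefore $E(\det(l_{ij}))=\det(u_{ij})\neq0$.
\end{proof}

\begin{remark}\label{rem:open}
Over a reduced base, Theorem \ref{thm:B} shows that $\hz$ can be a homeomorphism only if $L$ is linear and has no non-zero closed form. We have proved that these two conditions suffice under $(\mathrm C_2)$. We do not know whether they suffice for families of Lie algebras over singular bases or over bases of dimension at least three. In that range we have only the exact criterion of Theorem \ref{thm:B}(i).
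\end{remark}

\appendix
\section{Cotangent spaces of commutative Hopf algebras}
We collect here the two facts used in the proof of Theorem \ref{thm:B}(iii). Both follow from standard results. For a commutative Hopf algebra $H$ with augmentation ideal $H^+$, write $Q(H)=H^+/(H^+)^2$. This construction commutes with base change and with directed unions.

\begin{lemma}\label{lem:flat}
Let $H$ be a flat commutative Hopf algebra over a Noetherian $\Q$-algebra $A$. Then $Q(H)$ is flat.
\end{lemma}

\begin{proof}
Let $C=\mathbb L_{H/A}\otimes_HA$ be the restriction of the cotangent complex along the counit. It is a complex of free $A$-modules in non-negative degrees, with $H_0(C)=Q(H)$. The cotangent complex of a flat algebra commutes with base change. It also commutes with directed limits, and for a smooth algebra it is a projective module in degree zero \cite{Il}. By Cartier's theorem, $H\otimes\kappa(\fp)$ is a directed union of smooth Hopf subalgebras. So $H_i(C\otimes\kappa(\fp))=0$ for all $i>0$ and all primes $\fp$.

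We claim that $H_i(C\otimes A/\fp)=0$ for all $i>0$ and all $\fp$. Otherwise, choose $\fp$ maximal among the primes for which this fails. For $a\notin\fp$, the module $A/(\fp,a)$ has a finite filtration with quotients $A/\mathfrak q$, where the $\mathfrak q$ are primes strictly containing $\fp$. Hence $H_{i+1}(C\otimes A/(\fp,a))=0$, and $a$ acts injectively on $H_i(C\otimes A/\fp)$. This module therefore embeds in $H_i(C\otimes\kappa(\fp))=0$, a contradiction.

It follows that $H_i(C\otimes N)=0$ for all $i>0$ and all finitely generated $N$. So $C$ is a free resolution of $Q(H)$, and $\Tor_1(Q(H),N)=0$ for all such $N$.
\end{proof}

The second lemma is essentially due to Hochschild \cite{Ho}.

\begin{lemma}\label{lem:perfect}
Let $\fg$ be a finite-dimensional perfect Lie algebra over a field of characteristic zero, and let $H\subseteq U(\fg)^\circ$ be a Hopf subalgebra. Then $Q(H)\to\fg^*$ is injective.
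\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed and that $H$ is the coordinate ring of an algebraic group $G$. The image of $\fg\to\operatorname{Lie}(G)$ equals its own derived algebra. By Chevalley's theorem \cite[Corollary 7.9]{Bo}, it is the Lie algebra of a closed subgroup $G'$. The ideal of $G'$ pairs trivially with $U(\fg)$, so it is zero. Thus $G'=G$, and $\fg\to\operatorname{Lie}(G)=Q(H)^*$ is surjective.
\end{proof}

\begin{thebibliography}{AES}

\bibitem[AM]{AM} R. Almeida and P. Molino, \emph{Suites d'Atiyah et feuilletages transversalement complets}, C. R. Acad. Sci. Paris S\'er. I \textbf{300} (1985), 13--15.

\bibitem[AES]{AES} A. Ardizzoni, L. El Kaoutit and P. Saracco, \emph{Towards differentiation and integration between Hopf algebroids and Lie algebroids}, arXiv:1905.10288.

\bibitem[Au]{Au} M. Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

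\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[CF]{CF} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.

\bibitem[EG]{EG} L. El Kaoutit and J. G\'omez-Torrecillas, \emph{On the finite dual of a cocommutative Hopf algebroid. Application to linear differential matrix equations and Picard--Vessiot theory}, arXiv:1607.07633.

\bibitem[ES]{ES} L. El Kaoutit and P. Saracco, \emph{Topological tensor product of bimodules, complete Hopf algebroids and convolution algebras}, arXiv:1705.06698.

\bibitem[ESa]{ES2} L. El Kaoutit and P. Saracco, \emph{Comparing topologies on linearly recursive sequences}, arXiv:1705.03433.

\bibitem[ESb]{ES3} L. El Kaoutit and P. Saracco, \emph{The Hopf algebroid structure of differentially recursive sequences}, arXiv:2003.08180.

\bibitem[Ho]{Ho} G. Hochschild, \emph{Algebraic groups and Hopf algebras}, Illinois J. Math. \textbf{14} (1970), 52--65.

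\bibitem[Il]{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[MM]{MM} I. Moerdijk and J. Mr\v{c}un, \emph{On the universal enveloping algebra of a Lie algebroid}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3135--3145.

\bibitem[Ri]{Ri} G. S. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem[Sc]{Sc} P. Schauenburg, \emph{Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras)}, Contemp. Math. \textbf{267} (2000), 273--299.

\bibitem[Se]{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem[Sp]{Sp} D. Speyer, answer on K\"ahler differentials of smooth functions, MathOverflow, 2009.

\bibitem[Ta]{Ta} M. Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.

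\bibitem[Th]{Th} R. W. Thomason, \emph{Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. \textbf{65} (1987), 16--34.

\end{thebibliography}

\end{document}
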